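# The Rips complexes of ℤⁿ become contractible only at a quadratic scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virk asked, and Zaremsky conjectured, that the Vietoris–Rips complex of $\mathbb Z^n$ with the standard word metric is contractible at every scale $r\ge n$. We disprove this in every dimension $n\ge75$. We also show that the complex is not contractible at any scale $r\le c_0n^2$, for an absolute constant $c_0>0$. This matches Zaremsky's upper bound $n^2+n-1$ up to a constant factor.

## 1. Introduction

Give $\mathbb Z^n$ the $\ell^1$ metric $d$, which is its standard word metric. The Vietoris–Rips complex $\mathrm{VR}(\mathbb Z^n;r)$ has as simplices the finite subsets of diameter at most $r$. Rips proved that the analogous complexes of a hyperbolic group are contractible for large $r$. For $\mathbb Z^n$ this was proved only recently, and the scale at which it happens has remained open.

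### Previous results

* Virk [V2] proved contractibility for $r\ge n^2(2n-1)$. Zaremsky [Z] improved this to $r\ge n^2+n-1$.
* The complex is not contractible for $r<n$. This follows from the work of Adams and Virk [AV] on hypercubes, because $\mathbb Z^n$ has a 1-Lipschitz retraction onto $\{0,1\}^n$; see [V1, V2]. To our knowledge, no non-contractible example with $r\ge n$ was known.

**Conjecture** (Zaremsky [Z]; posed as a question in [V2]). $\mathrm{VR}(\mathbb Z^n;r)$ is contractible for all $r\ge n$.

The conjecture was proved for $n\le3$ by Virk [V2] (see also Wang and Zhou [WZ]), and for $n\le5$ by Gupta, Sarkar and Shukla [GSS]. It is listed as open in [LS]. Hulbert and Zaremsky [HZ] made the same prediction for all right-angled Artin groups of dimension $n$. Li and Sánchez Saldaña [LS] proved that prediction for $n=2$.

### New results

**Theorem A.** There is an absolute constant $c_0>0$ such that $\widetilde H_*(\mathrm{VR}(\mathbb Z^n;r);\mathbb F_2)$ is infinite-dimensional for all $n\ge1$ and all $0\le r\le c_0n^2$.

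Together with [Z], this shows that the first scale at which the complex is contractible is $\Theta(n^2)$. The same holds for the first scale from which it stays contractible.

**Theorem B.** The reduced mod 2 homology of $\mathrm{VR}(\mathbb Z^n;n+1)$ is nonzero for every $n\ge75$. That of $\mathrm{VR}(\mathbb Z^n;n)$ is nonzero for every $n\ge76$.

**Corollary C.** Let $A$ be a right-angled Artin group of dimension (clique number) $n$, with its standard word metric. Then $\mathrm{VR}(A;r)$ is not contractible for $0\le r\le c_0n^2$. If $n\ge75$, it is also not contractible for $r=n+1$. Thus the prediction of [HZ] fails for every right-angled Artin group of dimension at least 75.

We have not optimized $c_0$, and we do not decide the conjecture for $6\le n\le74$.

### Method

We build on the key idea of Adams and Virk [AV, §4]. A cross-polytopal cycle is not a boundary if one of its facets is a maximal simplex of the ambient complex. Moreover, if every vertex of that simplex has local diameter exactly $r$, then the simplex stays maximal in larger cubes.

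We apply this idea to the fixed set of a finite 2-group, so that the vertices of our cross-polytope are orbits. Smith theory then transfers the conclusion to the Rips complex.

The main work is to construct a suitable maximal simplex of diameter of order $n^2$. It consists of corners of a box with two kinds of sides. The sides of length one carry binary codes built from graphs (§3). The long sides carry Hadamard matrices (§§4–5). Hadamard matrices were used earlier by Briggs, Feng and Wells [BFW] to construct maximal simplices for hypercubes.

### Quoted results

We use four classical facts. Theorem B needs only the first.

**(Q1)** (Smith; see [Br, Theorem VII.10.5].) Let a finite 2-group $P$ act simplicially on a finite-dimensional simplicial complex $K$. If $K$ is $\mathbb F_2$-acyclic, then so is the fixed set $|K|^P$.

**(Q2)** (Cubic expanders.) There is $\theta>0$ such that, for each $m\ge2$, some connected simple cubic graph on $2m$ vertices has at least $\theta|A|$ edges leaving every set $A$ of at most $m$ vertices. For large $m$ see [Bo]. The finitely many other $m$ are handled by decreasing $\theta$.

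**(Q3)** (Paley [P].) For each prime $q\equiv3\pmod4$ there is a skew-Hadamard matrix of order $q+1$. A *skew-Hadamard matrix of order $w$* is a $w\times w$ matrix $H$ with entries $\pm1$ such that $HH^{\mathsf T}=wI$ and $H+H^{\mathsf T}=2I$.

**(Q4)** For all large real $x$ there is an odd integer $m\in[x-x/\log x,\,x]$ with $4m-1$ prime. This follows from the prime number theorem for the progression $3\bmod8$, with its classical error term [D, Ch. 20].

## 2. Cross-polytopes of orbits

From now on scales are nonnegative integers. This loses nothing, since all distances are integers.

For a finite nonempty set $\sigma\subset\mathbb Z^n$, put
$$\operatorname{ecc}_\sigma(y)=\max_{x\in\sigma}d(y,x).$$
Call $\sigma$ **$r$-rigid** if $\operatorname{ecc}_\sigma(y)=r$ for all $y\in\sigma$ and $\operatorname{ecc}_\sigma(y)>r$ for all $y\in\mathbb Z^n\setminus\sigma$. Such a set is a maximal simplex of $\mathrm{VR}(\mathbb Z^n;r)$. An **$r$-rigid orbit** is an $r$-rigid set that is a single orbit of a finite 2-group of isometries.

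**Definition.** An **$(n,r)$-configuration** consists of a finite 2-group $P$ acting isometrically on $\mathbb Z^n$, together with $2N$ distinct orbits $V_1,\dots,V_N,W_1,\dots,W_N$, where $N\ge1$, such that:

* **(a)** $\sigma=V_1\cup\dots\cup V_N$ is $r$-rigid;
* **(b)** every set $O_1\cup\dots\cup O_N$ with $O_t\in\{V_t,W_t\}$ has diameter at most $r$.

**Lemma 1.** If an $(n,r)$-configuration exists, then $\widetilde H_*(\mathrm{VR}(\mathbb Z^n;r);\mathbb F_2)$ is infinite-dimensional.

*Proof.* The complex $K=\mathrm{VR}(\mathbb Z^n;r)$ is locally finite and finite-dimensional. A point of $|K|$ is fixed by $P$ exactly when its barycentric coordinates are constant on orbits. So $|K|^P$ is the realization of the following complex $K_P$. Its vertices are the orbits of diameter at most $r$. Its simplices are the sets of orbits whose union has diameter at most $r$.

By (b), the $2^N$ sets $\{O_1,\dots,O_N\}$ are simplices of $K_P$. They are the facets of a cross-polytope, so their sum is a reduced mod 2 cycle. The simplex $\{V_1,\dots,V_N\}$ has coefficient 1 in this cycle. By (a) it is maximal in $K_P$, so it has coefficient 0 in every boundary. Hence $\widetilde H_{N-1}(K_P;\mathbb F_2)\ne0$. By (Q1), $K$ has a nonzero reduced mod 2 homology class $\xi$.

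Represent $\xi$ by a cycle supported in a box $[-w,w]^n$. For $i\in\mathbb Z$, let $\xi_i$ and $Q_i$ be the translates of the class and the box by $i(2w+1)(1,\dots,1)$. The coordinatewise nearest-point map onto $Q_i$ is 1-Lipschitz, so it induces a simplicial self-map of $K$. This map fixes $\xi_i$. For $j\ne i$ it sends $Q_j$ to a point, and therefore kills $\xi_j$. Thus the $\xi_i$ are linearly independent. ∎

**Lemma 2.** Let $\sigma'\subset\mathbb Z^{n'}$ be an $r'$-rigid orbit.

1. If $\sigma\subset\mathbb Z^n$ is an $r$-rigid orbit, then $\sigma\times\sigma'$ is an $(r+r')$-rigid orbit.
2. If an $(n,r)$-configuration exists, then so does an $(n+n',r+r')$-configuration.

*Proof.* We have $\operatorname{ecc}_{\sigma\times\sigma'}(y,y')=\operatorname{ecc}_\sigma(y)+\operatorname{ecc}_{\sigma'}(y')$, and diameters also add under products. Use the product group and, for (2), the orbits $V_t\times\sigma'$ and $W_t\times\sigma'$. ∎

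In $\mathbb Z$, the set $\{0\}$ is a 0-rigid orbit and $\{0,1\}$ is a 1-rigid orbit. Therefore
$$\text{an $(n,r)$-configuration yields $(n+1,r)$- and $(n+1,r+1)$-configurations.}\tag{1}$$
The trivial group with $V_1=\{0\}$ and $W_1=\{1\}$ gives a $(1,0)$-configuration. So configurations exist throughout the previously known range $r<n$.

## 3. A code attached to a graph

Let $\Gamma$ be a finite connected graph, with loops and multiple edges allowed. Let $X$ be its vertex set and $E$ its edge set, and assume that
$$m:=|E|-|X|\ge1.$$
We identify subsets with their indicator vectors over $\mathbb F_2$. For $T\subseteq E$, write $\overline T=E\setminus T$, and let $X(T)$ be the set of endpoints of edges in $T$.

Form the following list of vectors in $\mathbb F_2^E\oplus\mathbb F_2^X$, with the repetitions shown:

* $(0,v)$, for each vertex $v$;
* $(e,0),(e,0),(e,u),(e,v),(e,u+v)$, for each edge $e$ with distinct ends $u,v$;
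* $(e,0),(e,v),(e,v)$, for each loop $e$ at $v$.

Let $\ell$ be the length of the list, and put $b=\ell-|E|$. Let $\pi:\mathbb F_2^\ell\to\mathbb F_2^E\oplus\mathbb F_2^X$ be the linear map with these vectors as its columns. The vectors belonging to an edge $e$ sum to $(e,0)$. Hence the all-ones vector satisfies $\pi(\mathbf 1)=(E,X)$.

**Lemma 3.** The map $\pi$ is onto, and the least Hamming weight in $\pi^{-1}(T,U)$ is $|T|+|U\setminus X(T)|$.

*Proof.* Assign each vertex of $U\cap X(T)$ to one incident edge of $T$. For each $e\in T$, take one vector $(e,\text{sum of the vertices assigned to }e)$. Also take $(0,v)$ for each $v\in U\setminus X(T)$. This gives a preimage of the stated weight.

Conversely, consider any selection from the list with sum $(T,U)$. It uses at least one vector belonging to each edge of $T$. Each $v\in U\setminus X(T)$ requires either $(0,v)$ or a vector belonging to an incident edge outside $T$. If an edge outside $T$ is used at all, then at least two of its vectors are used, and it has at most two ends. So at least $|U\setminus X(T)|$ further vectors are used. ∎

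Put
$$C_0=\pi^{-1}(\varnothing,\varnothing),\qquad C_1=\pi^{-1}(E,\varnothing),\qquad C=C_0\cup C_1.$$
Then $C$ is a group, and $C_0$ is a subgroup of index two. For $y\in\mathbb F_2^\ell$ define
$$D_i(y)=\max_{c\in C_i}\operatorname{wt}(y+c)\qquad(i=0,1),$$
$$a(y)=D_1(y)-D_0(y),\qquad p(y)=D_0(y)+D_1(y)-2b-m.$$

**Lemma 4.** Write $\pi(y)=(T,Y)$, and let $S=X(T)\cap X(\overline T)$. Then
$$p(y)=|Y\cup S|,\qquad |a(y)|\ge m-2\min(|T|,|\overline T|).$$
If $y\in C_i$, then $p(y)=0$ and $a(y)=(-1)^im$. If $y\notin C$, then $p(y)\ge1$.

*Proof.* Let $U=X\setminus Y$. As $c$ runs over $C_0$, the vector $\mathbf 1+y+c$ runs over $\pi^{-1}(\overline T,U)$. As $c$ runs over $C_1$, it runs over $\pi^{-1}(T,U)$. Lemma 3 gives
$$D_0(y)=\ell-|\overline T|-|U\setminus X(\overline T)|,\qquad D_1(y)=\ell-|T|-|U\setminus X(T)|.$$

Every vertex lies on an edge, so $U\setminus S$ is the disjoint union of $U\setminus X(T)$ and $U\setminus X(\overline T)$. Adding the two formulas gives
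$$p(y)=|X|-|U\setminus S|=|Y\cup S|.$$
Subtracting them gives $a(y)\ge|\overline T|-|T|-|X|=m-2|T|$. In the same way, $-a(y)\ge m-2|\overline T|$.

The values on $C_0$ and $C_1$ follow by substitution. Finally, suppose $p(y)=0$. Then $Y=S=\varnothing$, and connectedness forces $T\in\{\varnothing,E\}$. Thus $y\in C$. ∎

Call $\Gamma$ **$k$-good** if
$$|a(y)|+k\,p(y)>m\qquad\text{for every }y\notin C.$$
Fix an integer $k_0>3+9/\theta$, with $\theta$ as in (Q2). In particular $k_0\ge4$.

**Lemma 5.**

1. The graph with one vertex and five loops is 4-good. It has $(m,\ell,b)=(4,16,11)$.
2. For each $m\ge2$, the cubic graph of (Q2) is $k$-good for every $k\ge k_0$. It has $|E|-|X|=m$, $\ell=17m$ and $b=14m$.

*Proof.* The parameters follow by counting. Let $y\notin C$.

(1) There is only one vertex, so $p(y)=1$. By definition $a(y)\equiv p(y)+m\pmod2$, so $a(y)$ is odd. Hence $|a(y)|+4p(y)\ge5>4$.

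(2) Use the notation of Lemma 4. The sets $X(T)\setminus S$ and $X(\overline T)\setminus S$ are disjoint, so one of them has at most $m$ vertices. The formulas of Lemma 4 are symmetric in $T$ and $\overline T$, so we may assume that this set is $A=X(T)\setminus S$.

Every edge leaving $A$ belongs to $T$, and so ends in $S$. Thus $\theta|A|\le3|S|$. Since $p(y)\ge\max(1,|S|)$, we get
$$m-|a(y)|\le2|T|\le3(|A|+|S|)\le(3+9/\theta)|S|<k\,p(y).\qquad∎$$

## 4. The construction

Let $k\ge2$, and let $G=\mathbb F_2^k$ have standard basis $\varepsilon_1,\dots,\varepsilon_k$. For $\alpha,g\in G$, write $\chi_\alpha(g)=(-1)^{\alpha\cdot g}$. Put
$$M=\{0,\varepsilon_1,\dots,\varepsilon_k\}.$$
We write $\delta_1,\dots,\delta_N$ for the standard basis of $\mathbb Z^N$.

**Proposition 6.** Let $\Gamma$ be a $k$-good graph with parameters $m,\ell,b$. Let $N\ge1$ and $R=mN$. Suppose that for each $\alpha\in G$ we are given an $N\times n_\alpha$ matrix $A_\alpha$ with entries $\pm1$, such that:

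* **(i)** $A_\alpha A_\alpha^{\mathsf T}=n_\alpha I$, and $n_\alpha$ divides $R$;
* **(ii)** for $\alpha\in M$, we have $n_\alpha=N$, and the first column of $A_\alpha$ consists of ones;
* **(iii)** every $u\in\bigcap_{\alpha\notin M}A_\alpha\mathbb Z^{n_\alpha}$ with coordinate sum zero satisfies $2u\in R\,\mathbb Z^N$.

Then there is an $(n,r)$-configuration, whose rigid set consists of $N$ orbits, with
$$n=k\ell+\sum_{\alpha\in G}n_\alpha-(k+1),\qquad r=kb+2^{k-1}mN.$$

*Proof.*

**The lattice and the group.** Put $L_\alpha=R/n_\alpha$, so that $L_\alpha=m$ for $\alpha\in M$. For $\alpha\in M$, let $B_\alpha$ be $A_\alpha$ with its first column deleted; it has no columns if $N=1$. For $\alpha\notin M$, let $B_\alpha=A_\alpha$. Let $n'_\alpha$ be the number of columns of $B_\alpha$.

We work in the following translate of $\mathbb Z^n$:
$$\Lambda=(\mathbb Z^\ell)^k\times\prod_{\alpha\in G}\bigl(\tfrac12L_\alpha+\mathbb Z\bigr)^{n'_\alpha}.$$
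Write its points as $y=(y_1,\dots,y_k;(\tfrac12\eta_\alpha)_{\alpha\in G})$. The entries of $\eta_\alpha$ are integers congruent to $L_\alpha$ modulo 2. Let $Q\subset\Lambda$ be the box defined by
$$y_j\in\{0,1\}^\ell\ \text{ for all }j,\qquad\|\eta_\alpha\|_\infty\le L_\alpha\ \text{ for all }\alpha.$$

Let $P=C^k$. Define a surjective homomorphism $\gamma:P\to G$ by setting $\gamma(c)_j=i$ when $c_j\in C_i$. An element $c=(c_1,\dots,c_k)$ acts on $\Lambda$ as follows.

* It applies $z\mapsto1-z$ to those coordinates of $y_j$ at which $c_j$ equals 1. On $\{0,1\}^\ell=\mathbb F_2^\ell$, this is addition of $c_j$.
* It multiplies $\eta_\alpha$ by $\chi_\alpha(\gamma(c))$.

This is an isometric action that preserves $Q$. For $1\le t\le N$, let $x_t\in Q$ be the point with all $y_j=0$ and $\eta_\alpha=L_\alpha B_\alpha^{\mathsf T}\delta_t$. Set
$$V_t=Px_t,\qquad\sigma=V_1\cup\dots\cup V_N.$$

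**Step 1: a distance formula.** For $y\in Q$, $g\in G$ and $1\le t\le N$, define
$$F_y(g,t)=2r-2\max\{d(y,cx_t):\gamma(c)=g\}.$$
Thus $\operatorname{ecc}_\sigma(y)=r-\frac12\min F_y$.

Write $a_j=a(y_j)$ and $p_j=p(y_j)$. Once $g$ is fixed, the components $c_j\in C_{g_j}$ vary independently. So block $y_j$ contributes
$$2D_{g_j}(y_j)=2b+m+p_j-\chi_{\varepsilon_j}(g)a_j$$
to twice the maximum.

If $|\eta|\le L$ and $s=\pm1$, then $|\eta-Ls|=L-s\eta$. So block $\alpha$ contributes
$$n'_\alpha L_\alpha-\chi_\alpha(g)(B_\alpha\eta_\alpha)_t.$$
Since $\sum_\alpha n'_\alpha L_\alpha=2^kR-(k+1)m$, we obtain
$$F_y(g,t)=m-\sum_jp_j+\sum_j\chi_{\varepsilon_j}(g)a_j+\sum_\alpha\chi_\alpha(g)(B_\alpha\eta_\alpha)_t.$$

Define $\hat\eta_\alpha\in\mathbb Z^{n_\alpha}$ by
$$\hat\eta_0=\Bigl(m-\sum_jp_j,\ \eta_0\Bigr),\qquad\hat\eta_{\varepsilon_j}=(a_j,\ \eta_{\varepsilon_j}),\qquad\hat\eta_\alpha=\eta_\alpha\quad(\alpha\notin M).$$
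By (ii), the formula becomes
$$F_y(g,t)=\sum_{\alpha\in G}\chi_\alpha(g)f_\alpha(t),\qquad\text{where }f_\alpha=A_\alpha\hat\eta_\alpha\in\mathbb Z^N.\tag{2}$$

For $\alpha\in M$, the square matrix $A_\alpha$ has orthogonal columns, so each column of $B_\alpha$ sums to zero. Writing $\mathbb E$ for the average over all $(g,t)$, we get
$$\mathbb E\,F_y=m-\sum_ip_i,\qquad\mathbb E\,[\chi_{\varepsilon_j}F_y]=a_j.\tag{3}$$

**Step 2: points of $\sigma$ have eccentricity $r$.** Let $y=cx_s$ and $h=\gamma(c)$. Lemma 4 gives $p_j=0$ and $a_j=m\chi_{\varepsilon_j}(h)$. Hence, for every $\alpha$,
$$\hat\eta_\alpha=\chi_\alpha(h)L_\alpha A_\alpha^{\mathsf T}\delta_s,\qquad f_\alpha=\chi_\alpha(h)R\,\delta_s.\tag{4}$$
By (2), $F_y$ equals $2^kR$ at $(h,s)$ and vanishes elsewhere. So $\operatorname{ecc}_\sigma(y)=r$. Since $F_y$ determines $s$, the orbits $V_1,\dots,V_N$ are distinct.

**Step 3: every $y\in Q$ with $\operatorname{ecc}_\sigma(y)\le r$ lies in $\sigma$.** For such a point $F_y\ge0$. So (3) gives
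$$|a_j|+\sum_ip_i\le m\qquad(1\le j\le k).\tag{5}$$

Choose $j$ with $p_j$ least. Then $|a_j|+kp_j\le m$, so $y_j\in C$ because $\Gamma$ is $k$-good. Hence $|a_j|=m$, and (5) forces every $p_i$ to vanish. By Lemma 4, every $y_i$ lies in $C$.

The set $\sigma$ is $P$-invariant. After applying $(y_1,\dots,y_k)\in P$, we may therefore assume that all $y_i=0$. Then all $a_i=m$.

Now (3) gives $\mathbb E[(1-\chi_{\varepsilon_j})F_y]=0$ for every $j$. Since $F_y\ge0$, it follows that $F_y(g,t)=0$ whenever $g\ne0$. By Fourier inversion in (2), all the vectors $f_\alpha$ equal the same vector
$$f=2^{-k}F_y(0,\cdot).$$
Its entries are nonnegative, and by (3) they sum to $mN=R$.

For $\alpha\notin M$, the vector $\eta_\alpha-L_\alpha A_\alpha^{\mathsf T}\delta_1$ has even entries. Applying $A_\alpha$ shows that
$$u:=\tfrac12(f-R\delta_1)\in A_\alpha\mathbb Z^{n_\alpha}.$$
The coordinates of $u$ sum to zero, so (iii) gives $f\in R\,\mathbb Z^N$. A nonnegative vector in $R\,\mathbb Z^N$ with sum $R$ equals $R\delta_s$ for some $s$.

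Thus $(A_\alpha\hat\eta_\alpha)_s=R=n_\alpha L_\alpha$ for every $\alpha$. All $n_\alpha$ entries of $\hat\eta_\alpha$ have absolute value at most $L_\alpha$. This includes the first entry when $\alpha\in M$, which equals $m=L_\alpha$. The equality therefore forces $\hat\eta_\alpha=L_\alpha A_\alpha^{\mathsf T}\delta_s$. So $y=x_s\in\sigma$.

**Step 4: points outside the box.** By Steps 2 and 3, $\operatorname{ecc}_\sigma\ge r$ on $Q$. Let $y\in\Lambda\setminus Q$, and let $y'$ be its coordinatewise nearest point in $Q$. For every $x\in Q$ we have $d(y,x)=d(y,y')+d(y',x)$. Hence
$$\operatorname{ecc}_\sigma(y)=d(y,y')+\operatorname{ecc}_\sigma(y')>r.$$
So $\sigma$ is $r$-rigid, which is condition (a).

**Step 5: the cross-polytope.** Let $\beta=\varepsilon_1+\varepsilon_2\notin M$. Let $\iota$ be the isometry of $\Lambda$ that negates $\eta_\beta$ and fixes the other blocks. It preserves $Q$ and commutes with $P$. Put $W_t=\iota V_t$. These are $N$ distinct orbits, and their union $\iota\sigma$ has diameter $r$.

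Let $y=\iota cx_s\in W_s$ and $h=\gamma(c)$. The vectors $f_\alpha$ for $y$ are given by (4), except that $f_\beta$ changes sign. Formula (2) has two consequences.

* For $t\ne s$ we have $F_y(g,t)=0$ for all $g$. So $y$ is within distance $r$ of every point of $V_t$.
* Since $\beta\ne0$ and $\chi_\beta(\beta)=1$, we have $F_y(h+\beta,s)=-2R<0$. So $y\notin\sigma$.

Thus all $2N$ orbits are distinct, and condition (b) holds. ∎

When $N=1$ and every $A_\alpha=(1)$, conditions (i)–(iii) are trivial. This gives the following special case.

**Corollary 7.** A $k$-good graph with $k\ge2$ yields an $(n,r)$-configuration, and an $r$-rigid orbit in $\mathbb Z^n$, with
$$n=k\ell+2^k-k-1,\qquad r=kb+2^{k-1}m.$$

**Proof of Theorem B.** Apply Corollary 7 with $k=4$ to the graph of Lemma 5(1). We get
$$n=4\cdot16+11=75,\qquad r=4\cdot11+8\cdot4=76.$$
By (1), there are $(n,n+1)$-configurations for all $n\ge75$, and $(n,n)$-configurations for all $n\ge76$. Now apply Lemma 1. ∎

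## 5. Matrices that force divisibility

To reach quadratic scales, we keep $k$ fixed and take $N$ comparable to $m$. Condition (iii) then asks a bounded number of matrices of size $O(N)$ to force divisibility by a number of order $N^2$.

We use the following observation, which is closely related to the Smith normal form computation of Michael and Wallis [MW].

**Lemma 8.** If $H$ is skew-Hadamard of order $w$ and $u\in H\mathbb Z^w\cap H^{\mathsf T}\mathbb Z^w$, then $2u\in w\mathbb Z^w$.

*Proof.* If $u=Hx=H^{\mathsf T}y$, then $2u=H^{\mathsf T}u+Hu=wx+wy$. ∎

**Lemma 9.** Let $k\ge4$. Let $m$ be odd with $4m-1$ prime, and let $N\ge4m$ be a power of two. Then there are matrices $A_\alpha$ satisfying (i)–(iii) with all $n_\alpha<2N$.

*Proof.* For a power of two $w$, let $\mathrm{Syl}_w$ be the Sylvester Hadamard matrix of order $w$. Its first column consists of ones.

There is a skew-Hadamard matrix $H$ of order $N$. Indeed, start from $(1)$ and repeat the standard doubling
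$$H\longmapsto\begin{pmatrix}H&H\\-H^{\mathsf T}&H^{\mathsf T}\end{pmatrix}.$$
By (Q3), there is also a skew-Hadamard matrix $J$ of order $4m$.

Choose a power of two $w\ge1$ with $N\le4mw<2N$. Then $4w$ is a power of two smaller than $2N$, so it divides $N$. Hence $4mw$ divides $R=mN$.

Let $J_1$ and $J_2$ consist of the first $N$ rows of the Hadamard matrices $\mathrm{Syl}_w\otimes J$ and $\mathrm{Syl}_w\otimes J^{\mathsf T}$, respectively. Let $J_3$ and $J_4$ be $J_1$ and $J_2$ with their rows in reverse order.

Since $|G\setminus M|\ge11$, we can assign the six matrices
$$H,\ H^{\mathsf T},\ J_1,\ J_2,\ J_3,\ J_4$$
to six indices $\alpha\notin M$. Assign $\mathrm{Syl}_N$ to every other index. Conditions (i) and (ii) then hold.

For (iii), suppose that $u$ lies in the integer column span of each of the six matrices. Lemma 8 applied to $H$ gives $2u\in N\mathbb Z^N$.

Let $j=\lfloor N/(4m)\rfloor\ge1$, and split the first $4mj$ entries of $u$ into $j$ consecutive segments of length $4m$. All blocks of $\mathrm{Syl}_w\otimes J$ are $\pm J$. So membership in the span of $J_1$ puts each segment in $J\mathbb Z^{4m}$. Likewise, $J_2$ puts each segment in $J^{\mathsf T}\mathbb Z^{4m}$. By Lemma 8, the first $4mj$ entries of $2u$ are divisible by $m$.

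The matrices $J_3$ and $J_4$ give the same conclusion for the last $4mj$ entries. Since $4mj>N/2$, every entry of $2u$ is divisible by $m$. As $m$ and $N$ are coprime, $2u\in mN\,\mathbb Z^N$. ∎

## 6. Proofs of Theorem A and Corollary C

All implied constants in this section are absolute.

Combine Proposition 6, Lemma 5(2) and Lemma 9, with $k=k_0$. Whenever $m\ge3$ is odd, $4m-1$ is prime, and $N\ge4m$ is a power of two, we obtain an $(n_1,r_1)$-configuration with
$$n_1\le17k_0m+2^{k_0+1}N=O(N),\qquad r_1=m\,(14k_0+2^{k_0-1}N).\tag{6}$$
Taking $N<8m$ already gives non-contractibility at a scale quadratic in the dimension. To obtain every smaller scale, we fill the gaps with rigid orbits.

**Lemma 10.** For every integer $s\ge0$, there is an $s$-rigid orbit in a lattice of dimension $O\bigl(1+\sqrt{s\log(s+2)}\bigr)$.

*Proof.* For bounded $s$, use $\{0\}\times\{0,1\}^s$. For large $s$, choose $k$ with
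$$2^k\le\sqrt{s\log s}<2^{k+1}.$$
Put $w=14k+2^{k-1}$ and $m=\lfloor s/w\rfloor$. Then $k\ge k_0$ and $m\ge2$. Moreover,
$$k=O(\log s),\qquad w=\Theta\bigl(\sqrt{s\log s}\bigr),\qquad m=O\bigl(\sqrt{s/\log s}\bigr).$$

Corollary 7 and Lemma 5(2) give an $mw$-rigid orbit in dimension at most $17km+2^k$. By Lemma 2(1), its product with $\{0,1\}^{s-mw}$ is an $s$-rigid orbit. The dimension is at most $17km+2^k+w=O(\sqrt{s\log s})$. ∎

**Proof of Theorem A.** Let $r$ be a large integer. Choose a power of two $N$ with $\sqrt r\le N<2\sqrt r$, and put
$$x=\frac{r}{14k_0+2^{k_0-1}N}.$$
Then $x=\Theta(\sqrt r)$ and $x\le N/8$. By (Q4), there is an odd $m\in[x-x/\log x,\,x]$ with $4m-1$ prime. In particular $4m\le N$.

Thus (6) gives an $(n_1,r_1)$-configuration with $n_1=O(\sqrt r)$ and $r_1=rm/x$. The remainder $s=r-r_1$ satisfies
$$0\le s\le r/\log x=O(r/\log r).$$
By Lemma 10, there is an $s$-rigid orbit in dimension $O(\sqrt r)$. Lemma 2(2) now gives a configuration of scale exactly $r$ in dimension $O(\sqrt r)$.

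For each of the finitely many remaining integers $r\ge0$, an $(r+1,r)$-configuration exists by §2. By (1), the dimension can always be increased. So there is an absolute constant $\kappa$ such that an $(n,r)$-configuration exists whenever $n\ge\max(1,\kappa\sqrt r)$. Lemma 1 proves the theorem with $c_0=\kappa^{-2}$. ∎

**Proof of Corollary C.** Choose an $n$-clique in the defining graph of $A$. Its vertices generate a copy of $\mathbb Z^n$, and killing all other generators defines a retraction $A\to\mathbb Z^n$. The inclusion and the retraction are both 1-Lipschitz for the standard word metrics. Hence $\mathrm{VR}(\mathbb Z^n;r)$ is a retract of $\mathrm{VR}(A;r)$, as in [V1]. Now apply Theorems A and B. ∎
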